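\documentclass[centertags, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mn}{{\mathbb N}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdd}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Eigenvalues of perturbed dissipative operators]{Eigenvalues of compactly perturbed dissipative operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

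\begin{abstract}
Let $A$ be a dissipative, possibly unbounded operator in a Banach space and let $K$ be an operator with entropy numbers in $l_p$, $p>1$. We prove that the positive real parts of the eigenvalues of $A+K$ are in $l_{2p}$, with a bound that depends neither on $A$ nor on the space. The result holds for all operators satisfying a G\aa rding type inequality with remainder $K$, and for this class we determine all admissible pairs of exponents. If $A$ generates a contraction semigroup, the exponent $2p$ remains optimal for $1<p\le 2$, but for $p>2$ it can be replaced by any number larger than $p+2$. This threshold is optimal for even $p$. We also obtain bounds on sums of Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction}

Weyl's inequality bounds the eigenvalues of a compact Hilbert space operator by its singular values. Its extension to Banach spaces is the subject of the monographs \cite{Ko,Pie}, and one of the basic results there, due to Carl \cite{C81a}, is that the eigenvalues of a compact operator $K$ are in $l_p$ whenever its entropy numbers $(e_n(K))$ are.

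For compactly \emph{perturbed} operators two kinds of estimates are known. Let $\|K\|_p$ and $\|K\|_{p,\infty}$ be the $l_p$-norm and the weak $l_p$-norm of $(e_n(K))$. Improving on \cite{DHHK,H15}, Hansmann \cite{H17} proved that, for a bounded operator $A$ on a Banach space, the number of eigenvalues of $A+K$ of modulus larger than $s$ satisfies
\begin{equation}\label{eq:disk}
n_{A+K}(s)\le C_p\frac{s}{(s-\|A\|)^{p+1}}\|K\|_{p,\infty}^p,\qquad s>\|A\|.
\end{equation}
In a Hilbert space one can do much better. There the disk can be replaced by the numerical range $\num(A)$, and the size of $A$ plays no role:
\begin{equation}\label{eq:hilbert}
\sum_n d(\lambda_n(A+K),\num(A))^p\le \sum_n s_n(K)^p,\qquad p\ge1,
\end{equation}
where $s_n(K)$ are the singular values, see \cite{H11} and \cite[Theorem 3]{H17}.

Independence of the size of $A$ is what one needs for differential operators. Many of them, such as transport operators and Markov generators, are dissipative in $L_1$ or in a space of continuous functions without being so in $L_2$. However, the proof of \eqref{eq:hilbert} uses an orthonormal Schur basis, while \eqref{eq:disk} becomes void when the disk is blown up to a half-plane. One can reach generators by applying \eqref{eq:disk} to the semigroups, compare \cite[Section 7]{H15}, but this requires information on the entropy numbers of $e^{t(A+K)}-e^{tA}$. These are not comparable to the entropy numbers of $K$, see Remark \ref{rem:sum} below.

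In this paper we prove a Banach space version of \eqref{eq:hilbert} for half-planes. For an operator $B$ we set
\[
\Lambda_q(B):=\Big(\sum_{\Re\lambda>0}(\Re\lambda)^q\Big)^{1/q},
\]
where the sum runs over the eigenvalues of $B$, counted with algebraic multiplicity. We will show in Theorem \ref{thm:main} that for \emph{every} dissipative operator $A$ in \emph{every} Banach space
\begin{equation}\label{eq:main}
\Lambda_{2p}(A+K)\le C_p\|K\|_p,\qquad 1<p<\infty.
\end{equation}
We are not aware of an earlier bound of this kind in terms of entropy numbers, with any exponent on the left. All that we use about $B=A+K$ is the G\aa rding type inequality
\begin{equation}\label{eq:garding}
\|x-hBx\|\ge\|x\|-h\|Kx\|,\qquad x\in\dom(B),\ h>0,
\end{equation}
in which $K$ may take values in another space. For this class of operators our answer is complete (Theorems \ref{thm:main} and \ref{thm:opt}):
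\begin{equation}\label{eq:iff}
\eqref{eq:garding}\text{ implies }\Lambda_q(B)\le C_{p,q}\|K\|_p
\quad\Longleftrightarrow\quad q\ge 2p\ \text{ and }\ q>2.
\end{equation}

Next, suppose that $B=A+K$, where $A$ generates a contraction semigroup. For $p\le2$ the admissible exponents are still exactly those in \eqref{eq:iff}. For $p>2$ the picture changes: we prove in Theorem \ref{thm:gen} that
\begin{equation}\label{eq:gen}
\Lambda_q(A+K)\le C_{p,q}\|K\|_{p,\infty},\qquad q>p+2.
\end{equation}
If $p$ is an even integer, this fails for all $q<p+2$, even for generators of groups of isometries. For the remaining $p>2$ we do not determine the critical exponent, but we show that it lies between $p+2-\frac4{p+2}$ and $p+2$. We also leave open the endpoint $q=p+2$ for $p>2$.

We use neither perturbation determinants nor Carl's inequality for $A+K$. Instead, we estimate how fast the flow of $B$ expands volumes, measuring volume by an extremal ellipsoid in the spirit of John and Lewis \cite{Le}. The main point is to adapt the extremal problem to the entropy numbers of $K$. The argument for \eqref{eq:main} also applies to time-dependent operators. It thus provides a Banach space substitute for the Liouville trace formula, which is the usual source of bounds on Lyapunov exponents in Hilbert spaces \cite{Te}.

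The paper is organized as follows. Section \ref{sec:prelim} contains notation and some elementary facts. In Section \ref{sec:main} we prove \eqref{eq:main}, and in Section \ref{sec:gen} we prove \eqref{eq:gen}. The examples which show the optimality of the exponents are constructed in Section \ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

By $X,Y$ we denote complex Banach spaces and by $\bdd(X,Y)$ the bounded operators between them. The letter $C$ stands for constants which may change from line to line and depend only on the parameters $p,q,\eta$, unless stated otherwise.

\subsection{Entropy numbers}
For $K\in\bdd(X,Y)$ the number $e_j(K)$ is the infimum of all $\eps>0$ such that the image of the unit ball is covered by $2^{j-1}$ balls of radius $\eps$. For $0<p<\infty$ we write
\[
\|K\|_p=\Big(\sum_j e_j(K)^p\Big)^{1/p},\qquad \|K\|_{p,\infty}=\sup_j j^{1/p}e_j(K),
\]
and $\mathcal S_p^{(e)}$, $\mathcal S_{p,\infty}^{(e)}$ for the corresponding quasi-Banach ideals. We have $e_1(K)=\|K\|$,
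\[
e_{i+j-1}(S+T)\le e_i(S)+e_j(T),\qquad e_{i+j-1}(ST)\le e_i(S)e_j(T).
\]
If $K$ has rank at most $n$, then
\begin{equation}\label{eq:rank}
e_j(K)\le 4\cdot 2^{-\frac{j-1}{2n}}\|K\|,\quad\text{and hence}\quad \|K\|_p\le C\ln^{1/p}(n+1)\,\|K\|_{p,\infty}.
\end{equation}
For operators on a Hilbert space, $s_j(K)\le 2e_j(K)$. See \cite{CS} for these facts.

\subsection{$K$-dissipative operators}
Let $K\in\bdd(X,Y)$. A linear operator $B$ in $X$ will be called \emph{$K$-dissipative} if it satisfies \eqref{eq:garding}. It need not be closed or densely defined. For $K=0$ this is the usual notion of a dissipative operator. If $A$ is dissipative and $Y=X$, then $A+K$ is $K$-dissipative.

The multiplicity of an eigenvalue $\lambda$ is the dimension of $\bigcup_k\ker(B-\lambda)^k$. By ``$n$ eigenvalues of $B$'' we mean a list $\lambda_1,\dots,\lambda_n$ in which no value occurs more often than its multiplicity. Such a list is the full list of eigenvalues of the restriction of $B$ to some $n$-dimensional invariant subspace $E\subset\dom(B)$.

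If $y$ is a $C^1$-solution of $y'(t)=B(t)y(t)$ with $K$-dissipative operators $B(t)$, then $\|y(t-h)\|\ge\|y(t)\|-h\|Ky(t)\|-o(h)$. Since $\|y(\cdot)\|$ is locally Lipschitz, we obtain
\begin{equation}\label{eq:energy}
\|y(t)\|\le\|y(s)\|+\int_s^t\|Ky(r)\|\,dr,\qquad 0\le s\le t.
\end{equation}

\subsection{Regular sequences}
Let $0<\eta<1/4$. We call a positive sequence $\sigma=(\sigma_j)_{j\ge1}$ \emph{$\eta$-regular} if $j^\eta\sigma_j$ is non-increasing and $j^{1/2-\eta}\sigma_j$ is non-decreasing. In particular, $\sigma_j\le\sigma_i\le (j/i)^{1/2}\sigma_j$ for $i\le j$. We set
\[
\Sigma_n(\sigma):=\text{the sum of the $n$ largest terms of }(\sigma_i\sigma_j)_{i,j\ge1}.
\]

\begin{lemma}\label{lem:reg}
Let $p>1$. There is $\eta=\eta(p)$ such that for every $0\ne K\in\mathcal S_p^{(e)}$ one can find an $\eta$-regular sequence with $\sigma_j^2>2e_j(K)$ and $\sum_j\sigma_j^{2p}\le C\|K\|_p^p$.
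\end{lemma}
\begin{proof}
Choose $\eta>0$ with $2p\eta<1<2p(\frac12-\eta)$, and set $\varphi(t)=\min(t^\eta,t^{1/2-\eta})$ and $\sigma_j=\sup_i(3e_i(K))^{1/2}\varphi(i/j)$. Each sequence $(\varphi(i/j))_j$ is $\eta$-regular, and this property passes to suprema. Moreover, $\varphi(2t)\le2\varphi(t)$ and $\sum_j\varphi(i/j)^{2p}\le Ci$. Grouping the indices $i$ dyadically, we get $\sum_j\sigma_j^{2p}\le C\sum_k2^ke_{2^k}(K)^p\le C\|K\|_p^p$.
\end{proof}

\subsection{Gaussian means}
Let $(E,|\cdot|)$ be a real Euclidean space with standard Gaussian vector $g$. For a subspace $F$ let $P_F$ be the orthogonal projection onto $F$ and $g_F=P_Fg$. For a seminorm $N$ we set
\[
\ell_N(F)=\E\,N(g_F).
\]
We will use the Hermite expansion $f=\sum_{m\ge0}f_m$ of a square integrable function of $g$, see \cite{Ja}. If $g'$ is an independent copy of $g$, then Mehler's formula says that
\begin{equation}\label{eq:mehler}
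\E\,f(g)\tilde f(\rho g+\sqrt{1-\rho^2}\,g')=\sum_m\rho^m\,\E f_m(g)\tilde f_m(g),\qquad -1\le\rho\le1.
\end{equation}
If $f_m$ is identified with a symmetric tensor in $E^{\otimes m}$, then the conditional expectation given $g_F$ acts on it as the projection $P_F^{\otimes m}$. For $m\ge1$ we have $P_F^{\otimes m}\le P_F\otimes I^{\otimes(m-1)}$. Hence, if $F$ is a random subspace independent of $g$,
\begin{equation}\label{eq:cond}
\E P_F\le\delta I,\ \ \E f(g)=0\quad\Longrightarrow\quad \E_F\,\E_g\big|\E[f(g)\mid g_F]\big|^2\le\delta\,\E|f(g)|^2.
\end{equation}

\section{Eigenvalues of $K$-dissipative operators}\label{sec:main}

Here is our main result.

\begin{thm}\label{thm:main}
Let $q\ge2p>0$ and $q>2$. If $K\in\mathcal S_p^{(e)}(X,Y)$ and $B$ is a $K$-dissipative operator in $X$, then
\[
\Lambda_q(B)\le C_{q}\|K\|_p,
\]
with a constant depending only on $q$.
\end{thm}

It will be deduced from an estimate on the growth of volumes. For an injective real-linear map $U:\mr^n\to X$ let
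\[
\Vol(U):=1/\vol\{\xi\in\mr^n:\|U\xi\|\le1\}.
\]

\begin{thm}\label{thm:vol}
Let $K\in\bdd(X,Y)$ and let $\sigma$ be $\eta$-regular with $\sigma_j^2>2e_j(K)$ for all $j$. Let $U(t):\mr^n\to X$, $t\ge0$, be a continuous family of injective real-linear maps such that all functions $y(t)=U(t)\xi$ satisfy \eqref{eq:energy}. Then
\[
\Vol(U(t))\le c(n,\sigma)\,e^{C_\eta\Sigma_n(\sigma)t}\,\Vol(U(0)),\qquad t\ge0,
\]
where $C_\eta$ depends only on $\eta$, and $c(n,\sigma)$ only on $n$ and $\sigma$.
\end{thm}

\begin{rem}
The maximal growth rate of $n$-dimensional volumes is the sum of the first $n$ Lyapunov exponents, see \cite{Bl}. By Lemma \ref{lem:reg} and H\"older's inequality, for an equation $y'=A(t)y+Ky$ with dissipative $A(t)$ the theorem bounds this rate by $C_p\,n^{1-\frac1{2p}}\|K\|_p$, $p>1$, no matter how the operators $A(t)$ are chosen.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
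Since $\|K\|_{q/2}\le\|K\|_p$ we may assume that $q=2p$ with $p>1$. The case $K=0$ is trivial, so choose $\sigma$ as in Lemma \ref{lem:reg}. Given $m$ eigenvalues of $B$, let $T$ be the restriction of $B$ to a corresponding invariant subspace $E\cong\mr^{2m}$, and let $U(t)=e^{tT}:E\to X$. Then $\Vol(U(t))=e^{2t\Re\tr T}\Vol(U(0))$, where the trace is the complex one. Letting $t\to\infty$ in Theorem \ref{thm:vol}, we find
\[
\sum_{j=1}^m\Re\lambda_j\le\tfrac12C_\eta\Sigma_{2m}(\sigma)\le C_\eta\Sigma_m(\sigma).
\]
Thus the positive real parts of the eigenvalues are weakly majorized by $(C_\eta\sigma_i\sigma_j)_{i,j}$. The inequality of Hardy, Littlewood and P\'olya gives
\[
\Lambda_{2p}(B)^{2p}\le C\sum_{i,j}(\sigma_i\sigma_j)^{2p}=C\Big(\sum_j\sigma_j^{2p}\Big)^2\le C\|K\|_p^{2p}.\qedhere
\]
\end{proof}

Theorem \ref{thm:vol} rests on the following lemma. The extraction of the linear Hermite term by Bernstein's inequality in Step 3 is borrowed from the known proofs of Pisier's bound on the $K$-convexity constant, see \cite{BM} and \cite[Chapter 2]{Pis}.

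\begin{lemma}\label{lem:gauss}
Let $\sigma$ be $\eta$-regular. Let $N$ be a norm and $Q$ a seminorm on an $n$-dimensional Euclidean space $E$, and assume that for all $j$
\begin{itemize}
\item[(a)] $\ell_N(F)\le1/\sigma_j$ for every $j$-dimensional subspace $F$,
\item[(b)] the ball $\{N\le1\}$ is covered by $2^{j-1}$ closed sets of $Q$-diameter at most $\sigma_j^2$.
\end{itemize}
If $J\in\mn$ and $F$ is a random subspace with $\E P_F\le J^{-1}I$, then $\E\,\ell_Q(F)\le C\sigma_J$.
\end{lemma}

\begin{proof}[Proof of the lemma]
\emph{Step 1. There is an orthonormal basis $(b_j)$ of $E$ such that}
\begin{equation}\label{eq:basis}
Q(x)\le2\sigma_j|x|\qquad\text{for }x\in E_j:=\operatorname{span}(b_j,\dots,b_n).
\end{equation}
Choose $b_j$ successively as a maximizer of $Q$ on the unit sphere of $\{b_1,\dots,b_{j-1}\}^\perp$, and let $d_j=Q(b_j)$. Take linear functionals $f_j$ with $|f_j|\le Q$ and $f_j(b_j)=d_j$. On $E_j$ the functional $f_j$ attains its Euclidean norm at $b_j$, so $f_j(b_i)=0$ for $i>j$. On $G=\operatorname{span}(b_1,\dots,b_j)$ the map $(f_1,\dots,f_j)$ is therefore triangular, with determinant at least $d_j^j$. If $d_j>0$, a subset of $G$ of $Q$-diameter $t$ thus has Gaussian measure at most $(t/(\sqrt{2\pi}\,d_j))^j$ in $G$. By (a), the set $G\cap\{N\le2/\sigma_j\}$ has measure at least $1/2$. By (b), it is covered by $2^{j-1}$ sets of $Q$-diameter at most $2\sigma_j$. Hence $d_j\le4\sigma_j/\sqrt{2\pi}\le2\sigma_j$.

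\smallskip
\emph{Step 2. For every subspace $G$ of dimension $j\ge1$ there is a Borel map $s:G\to G$ with}
\begin{equation}\label{eq:s}
Q(s(x))\le C\sigma_j\ \ (x\in G),\qquad \E|s(g_G)|^2\le j,\qquad\E|g_G-s(g_G)|^2\le j/16.
\end{equation}
Let $M=10^4$ and $m=\lceil j/64\rceil$. The set $\Omega_0=G\cap\{N>M/\sigma_j\}$ has Gaussian measure at most $1/M$. By (b), its complement in $G$ splits into at most $2^{m-1}$ Borel sets $\Omega_i$ of $Q$-diameter at most $M\sigma_m^2/\sigma_j\le64M\sigma_j$. Let $p_i$ be the measure of $\Omega_i$. If $p_i>0$, let $z_i$ be the barycenter of $\Omega_i$ and set $s(x)=x-z_i$ on $\Omega_i$. On $\Omega_0$ and on the null sets among the $\Omega_i$ put $s=0$. The first two properties in \eqref{eq:s} are clear.

By Jensen's inequality, $e^{|z_i|^2}\le p_i^{-1}\E e^{\langle g,z_i\rangle}=p_i^{-1}e^{|z_i|^2/2}$, so $|z_i|^2\le2\ln(1/p_i)$. Since $\E|g_G|^4\le3j^2$, we get
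\[
\E|g_G-s(g_G)|^2\le\sqrt{\tfrac3M}\,j+2\sum_{i\ge1}p_i\ln\frac1{p_i}\le\sqrt{\tfrac3M}\,j+2(m-1)\ln2+\frac2M\le\frac j{16}.
\]

\smallskip
\emph{Step 3. There is an odd $1$-Lipschitz map $z:E\to E$ with}
\begin{equation}\label{eq:z}
\E\,Q(g-z(g))\le C\sigma_J,\qquad\E|z(g)|^2\le CJ.
\end{equation}
Let $\kappa=\sigma_J/J$, and let $z$ be the nearest point projection onto the symmetric compact convex set $D=\{y:\kappa\langle y,\cdot\rangle\le Q\}$. It is odd, $1$-Lipschitz, and the gradient of a convex function. By the Gaussian Poincar\'e inequality,
\begin{equation}\label{eq:poincare}
\E\langle z(g),x\rangle^2\le|x|^2,\qquad x\in E.
\end{equation}
The functional $\langle x-z(x),\cdot\rangle$ attains its maximum over $D$ at $z(x)$, and this maximum is $Q(x-z(x))/\kappa$. Therefore
\[
Q(x-z(x))+\kappa|z(x)|^2=\kappa\langle x,z(x)\rangle.
\]
Let $H=\E\,z(g)g^T$, so that $Hg$ is the linear term in the Hermite expansion of $z(g)$. Integration by parts shows that $H$ is the mean of the Jacobian of $z$, so $H$ is symmetric and $0\le H\le I$. By the last identity it suffices to prove that $\tr H\le CJ$.

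For $k\ge0$ let $G$ be the spectral subspace of $H$ for the interval $(2^{-k-1},2^{-k}]$, and suppose that $j=j_k=\dim G\ge1$. With $s$ from Step 2 and by \eqref{eq:mehler}, write
\[
h(\rho):=\E\big\langle z(g),s(\rho g_G+\sqrt{1-\rho^2}\,g'_G)\big\rangle=\sum_{m\ge0}c_m\rho^m,\qquad-1\le\rho\le1.
\]
Since $z(g)\in D$, we have $|h|\le C\sigma_j/\kappa$. By \eqref{eq:s}, \eqref{eq:poincare} and the Cauchy--Schwarz inequality, $\sum_m|c_m|\le(\E|P_Gz(g)|^2\,\E|s(g_G)|^2)^{1/2}\le j$. Finally,
\[
c_1=\E\langle Hg_G,s(g_G)\rangle\ge\tr(HP_G)-2^{-k}\sqrt j\sqrt{j/16}\ge2^{-k-2}j.
\]
The Taylor polynomial of $h$ of degree $L=2k+6$ is bounded by $C\sigma_j/\kappa+2^{-L-1}j$ on $[-\frac12,\frac12]$. Bernstein's inequality for its derivative at $0$ gives
\[
2^{-k-2}j\le c_1\le 2LC\sigma_j/\kappa+L2^{-L}j.
\]
As $L2^{-L}\le2^{-k-3}$, we obtain $j/J\le C(k+1)2^k\sigma_j/\sigma_J$. If $j\ge J$, then $\sigma_j/\sigma_J\le(J/j)^\eta$. So in all cases $j_k\le CJ((k+1)2^k)^{1/(1+\eta)}$, and
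\[
\tr H\le\sum_{k\ge0}2^{-k}j_k\le CJ.
\]

\smallskip
\emph{Step 4. Conclusion.} Take $F$ independent of $g$ and, for each value of $F$, let $Z=\E[z(g)\mid g_F]$. Then $g_F-Z=\E[g-z(g)\mid g_F]$, so Jensen's inequality and \eqref{eq:z} give
\[
\E\,\ell_Q(F)\le C\sigma_J+\E\,Q(Z).
\]
From \eqref{eq:cond}, \eqref{eq:z} and \eqref{eq:poincare} we see that $\E\langle Z,b_i\rangle^2\le1/J$ for all $i$, and that $\E|Z|^2\le C$. Let $2^r\le J<2^{r+1}$. Split the coordinates of $Z$ into the blocks $2^k\le i<2^{k+1}$, $k<r$, and the remainder $i\ge2^r$. By \eqref{eq:basis} and the regularity of $\sigma$,
\[
\E\,Q(Z)\le\sum_{k<r}2\sigma_{2^k}(2^k/J)^{1/2}+C\sigma_{2^r}\le2\sigma_J\sum_{k<r}(2^k/J)^\eta+C\sigma_J\le C\sigma_J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
\emph{Step 1. The extremal ellipsoid.} Call a Euclidean norm on $\mr^n$ \emph{admissible} for a norm $N$ if condition (a) of Lemma \ref{lem:gauss} holds. Testing with lines shows that admissibility implies $N\le\sqrt{\pi/2}\,\sigma_1^{-1}|\cdot|$. Conversely, it is implied by $N\le(\sigma_1\sqrt n)^{-1}|\cdot|$. By compactness there is an admissible norm whose unit ball has maximal volume; let $v(N)$ be the logarithm of this volume. By John's theorem, $|v(N)-\ln\vol\{N\le1\}|$ is bounded in terms of $n$ and $\sigma_1$. Also, $N\le cN'$ implies $v(N)\ge v(N')-n\ln c$.

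Let $N_t=\|U(t)\,\cdot\|$. Then $t\mapsto v(N_t)$ is continuous, and it suffices to show that
\begin{equation}\label{eq:dini}
\liminf_{h\downarrow0}\frac{v(N_{t+h})-v(N_t)}h\ge-C_\eta\Sigma_n(\sigma),\qquad t\ge0.
\end{equation}
Fix $t$, put $N=N_t$ and $Q=\|KU(t)\,\cdot\|$, and equip $\mr^n$ with an extremal Euclidean norm for $N$. Both assumptions of Lemma \ref{lem:gauss} are satisfied. For a subspace $F$ of dimension $j\ge1$ define
\[
a_F=\sigma_j\ell_N(F),\qquad c_F=\sigma_j\ell_Q(F),\qquad W_F=\sigma_j\,\E\big[N(g_F)(g_Fg_F^T-P_F)\big].
\]
These are continuous functions on the compact space of all non-zero subspaces, and $a_F\le1$. By maximality, the compact set $\mathcal F=\{F:a_F=1\}$ is not empty.

\smallskip
\emph{Step 2. For $F\in\mathcal F$ of dimension $j$ we have}
\begin{equation}\label{eq:W}
\tr W_F=1,\qquad W_F\ge\frac\eta jP_F.
\end{equation}
Let $\nabla N$ denote the gradient of the restriction of $N$ to $F$. Integration by parts gives $W_F=\sigma_j\E[\nabla N(g_F)g_F^T]$. Almost everywhere, $\langle\nabla N(x),x\rangle=N(x)$ and $\langle\nabla N(x),y\rangle\le N(y)$ for $y\in F$. Hence $\tr W_F=a_F=1$, which settles the case $j=1$. If $j\ge2$, $x\in F$ is a unit vector and $F'=F\cap x^\perp$, then
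\[
1-\langle W_Fx,x\rangle=\tr(W_FP_{F'})\le\sigma_j\ell_N(F')\le\frac{\sigma_j}{\sigma_{j-1}}\le\Big(1-\frac1j\Big)^\eta\le1-\frac\eta j.
\]

\smallskip
\emph{Step 3. If $\mu$ is a finitely supported positive measure on $\mathcal F$ with $\int W_F\,d\mu\le I$, then}
\begin{equation}\label{eq:mu}
\int c_F\,d\mu\le C_\eta\Sigma_n(\sigma)=:\Gamma.
\end{equation}
Let $n_k$ be the measure of $\mathcal F_k=\{F\in\mathcal F:2^k\le\dim F<2^{k+1}\}$. Taking traces, we see that $\sum_kn_k\le n$. Suppose that $n_k>0$. By \eqref{eq:W}, a random subspace with law $n_k^{-1}\mu|_{\mathcal F_k}$ satisfies $\E P_F\le J^{-1}I$ with $J=\max(1,\lfloor\eta n_k2^{-k-1}\rfloor)$. With $J_k=\lceil2^{-k}n_k\rceil$ we have $J\le J_k\le CJ$, so Lemma \ref{lem:gauss} yields
\[
\int_{\mathcal F_k}c_F\,d\mu\le Cn_k\sigma_{2^k}\sigma_{J_k}\le C\,\frac{n_k}{2^kJ_k}\sum_{2^k\le i<2^{k+1}}\ \sum_{j\le J_k}\sigma_i\sigma_j.
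\]
After summation over $k$, every product $\sigma_i\sigma_j$ appears with a weight in $[0,1]$, and the weights add up to at most $n$. This proves \eqref{eq:mu}.

\smallskip
\emph{Step 4. Deformation of the ellipsoid.} By homogeneity, \eqref{eq:mu} says that $c\le\Gamma\|W\|$ for all $(W,c)$ in the compact convex hull of $\{(W_F,c_F):F\in\mathcal F\}$. Now $\Gamma\|W\|$ is the maximum of $\tr(WH)$ over all $H\ge0$ with $\tr H=\Gamma$. By the minimax theorem, one such $H$ satisfies $c_F\le\tr(W_FH)$ for all $F\in\mathcal F$. After replacing $H$ by $H+\delta I$, $\delta>0$, these inequalities are strict.

Consider the Euclidean norms $|x|_h^2=|x|^2+2h\langle Hx,x\rangle$. The standard Gaussian measure of $(F,|\cdot|_h)$ has the density $\det(I+2hP_FHP_F)^{1/2}e^{-h\langle Hx,x\rangle}$ with respect to the law of $g_F$. Moreover, $N_{t+h}\le N+hQ+o(h)|\cdot|$ by \eqref{eq:energy}. If $a_F(h)$ denotes the quantity $a_F$ formed with $N_{t+h}$ and $|\cdot|_h$, we conclude that
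\[
a_F(h)\le a_F+h\big(c_F-\tr(W_FH)\big)+o(h),
\]
uniformly in $F$. On a neighborhood of $\mathcal F$ the coefficient of $h$ is bounded above by a negative constant. Outside this neighborhood $a_F$ is bounded away from $1$. So $|\cdot|_h$ is admissible for $N_{t+h}$ when $h>0$ is small, and then
\[
v(N_{t+h})\ge v(N_t)-\tfrac12\ln\det(I+2hH)\ge v(N_t)-h(\Gamma+n\delta).
\]
Since $\delta$ was arbitrary, \eqref{eq:dini} follows.
\end{proof}

For an operator $A$ in $X$ let $\num(A)$ be the set of all numbers $x'(Ax)$, where $x\in\dom(A)$, $x'\in X'$ and $\|x\|=\|x'\|=x'(x)=1$. The next corollary covers, for instance, lines, strips and sectors.

\begin{cor}
Let $\Omega\subset\mc$ be a non-empty intersection of finitely many closed half-planes, and let $p>1$. If $\num(A)\subset\Omega$ and $K\in\mathcal S_p^{(e)}(X)$, then the eigenvalues of $A+K$ outside $\Omega$ satisfy
\[
\sum_nd(\lambda_n,\Omega)^{2p}\le C(p,\Omega)\Big(\sum_ne_n(K)^p\Big)^2.
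\]
\end{cor}
\begin{proof}
The distance to $\Omega$ is at most a constant times the largest distance to one of the half-planes. If $\{z:\Re(e^{i\phi}z)\le a\}$ is one of them, then $e^{i\phi}A-a$ is dissipative. Apply Theorem \ref{thm:main} to the operators $e^{i\phi}(A+K)-a$.
\end{proof}

\section{The case of generators}\label{sec:gen}

We now assume that $A$ generates a contraction semigroup. What we gain is that the operators $(I-hA)^{-1}$, $h>0$, are contractions defined on all of $X$.

\begin{thm}\label{thm:gen}
Let $A$ generate a contraction semigroup on $X$ and let $K\in\mathcal S_{p,\infty}^{(e)}(X)$, $p>0$. Then any $n$ eigenvalues of $A+K$ satisfy
\[
\frac1n\sum_{j=1}^n\Re\lambda_j\le C_p\,\frac{\ln^3(n+1)}{n^{1/(p+2)}}\,\|K\|_{p,\infty}.
\]
In particular, \eqref{eq:gen} holds.
\end{thm}

For $v\in\bdd(l_2^n,X)$ let $\ell(v)=(\E\|vg\|^2)^{1/2}$, where $g$ is now a standard complex Gaussian vector. Let $\nu(v)$ be the nuclear norm, i.e.\ the infimum of $\sum_lc_l$ over all finite representations
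\begin{equation}\label{eq:nuc}
v=\sum_lc_l\langle\cdot,\xi_l\rangle y_l,\qquad c_l\ge0,\quad|\xi_l|=\|y_l\|=1.
\end{equation}
Then $\|v\|\le\ell(v)\le\nu(v)\le n\|v\|$. We need two standard estimates, see \cite[Chapters 2, 3 and 5]{Pis}. The first is the dual Sudakov inequality of Pajor and Tomczak-Jaegermann,
\begin{equation}\label{eq:sud1}
e_k(v)\le Ck^{-1/2}\ell(v).
\end{equation}
The second combines Sudakov's inequality with Pisier's logarithmic bound on the $K$-convexity constant: if $\dim Z\le n$ and $w\in\bdd(Z,l_2^n)$, then
\begin{equation}\label{eq:sud2}
e_k(w)\le Ck^{-1/2}\ln(n+1)\sup\{|\tr(wv)|:v\in\bdd(l_2^n,Z),\ \ell(v)\le1\}.
\end{equation}
The complex case follows from the real one, since passing from a real-linear $v$ to its complex-linear part preserves the real trace of $wv$ and does not increase $\ell(v)$.

Following the $J$-method of real interpolation, we set $\theta=p/(p+2)$ and define a norm on $\bdd(l_2^n,X)$ by
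\[
\alpha(v)=\inf\Big\{\sum_i\ell(v_i)^\theta\nu(v_i)^{1-\theta}:v=\sum_iv_i\ \text{(finite sum)}\Big\}.
\]
Like $\ell$ and $\nu$, it satisfies $\alpha(SvR)\le\|S\|\,\alpha(v)\,\|R\|$ for $S\in\bdd(X)$ and $R\in\bdd(l_2^n)$.

\begin{lemma}\label{lem:lewis}
Suppose that $\alpha(u)=1$ and $\alpha(uR)\ge|\det R|^{1/n}$ for all $R\in\bdd(l_2^n)$. Then
\[
\alpha(Ku)\le C\,n^{-1/(p+2)}\ln^3(n+1)\,\|K\|_{p,\infty}.
\]
\end{lemma}
\begin{proof}[Proof of the lemma]
Let $\|K\|_{p,\infty}=1$ and $L=\ln(n+1)$. Choose a decomposition $u=\sum_iv_i$, $v_i\neq0$, and for each $v_i$ a representation \eqref{eq:nuc} with $\nu_i:=\sum_lc_{il}\le2\nu(v_i)$, such that the numbers $\pi_i=\ell(v_i)^\theta\nu_i^{1-\theta}$ add up to at most $1+1/n$. Put
\[
\rho_i=\nu_i/\ell(v_i)\in[1,2n],\qquad G_i=\sum_lc_{il}\langle\cdot,\xi_{il}\rangle\xi_{il}.
\]
For a unit vector $\zeta$ let $R=I-\frac12\langle\cdot,\zeta\rangle\zeta$. Then $|R\xi|\le1-\frac38|\langle\xi,\zeta\rangle|^2$ for unit vectors $\xi$, so $\nu(v_iR)\le\nu_i-\frac38\langle G_i\zeta,\zeta\rangle$. Since $\ell(v_iR)\le\ell(v_i)$, the assumption on $u$ gives
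\[
1-\frac1n\le2^{-1/n}\le\alpha(uR)\le\sum_i\pi_i\Big(1-\frac{3(1-\theta)}{8\nu_i}\langle G_i\zeta,\zeta\rangle\Big).
\]
As $\pi_i/\nu_i=\rho_i^{-\theta}$, this shows that
\begin{equation}\label{eq:flat}
\sum_i\rho_i^{-\theta}G_i\le\frac CnI.
\end{equation}

For $\rho=1,2,4,\dots$ let $u_\rho$ be the sum of those $v_i$ for which $\rho\le\rho_i<2\rho$. At most $CL$ of these maps are non-zero. Since $\ell(v_i)=\pi_i\rho_i^{\theta-1}$, we have
\begin{equation}\label{eq:urho1}
\ell(u_\rho)\le2\rho^{\theta-1}.
\end{equation}
Moreover, $u_\rho$ has a representation \eqref{eq:nuc} with $\sum_lc_l\le C\rho^\theta$, in which the map $x\mapsto(\sqrt{c_l}\langle x,\xi_l\rangle)_l\in l_2$ has norm at most $(C\rho^\theta/n)^{1/2}$, by \eqref{eq:flat}. Factoring $u_\rho$ through this map, we obtain the Hilbert--Schmidt bound
\begin{equation}\label{eq:urho2}
\|Su_\rho\|_{HS}\le C\rho^\theta n^{-1/2}\|S\|,\qquad S\in\bdd(X,l_2^n).
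\end{equation}

We estimate $\alpha(Ku_\rho)$ by duality. Let $w\in\bdd(X,l_2^n)$ satisfy $|\tr(wv)|\le\alpha(v)$ for all $v$. For every $t>0$ we have $\alpha\le t^{1-\theta}\ell+t^{-\theta}\nu$. By the Hahn--Banach theorem we can write $w=w'+w''$, where
\[
|\tr(w'v)|\le t^{1-\theta}\ell(v)\ \text{ for all }v,\qquad\|w''\|\le t^{-\theta}.
\]
Let $Z=\ran(Ku_\rho)$. Regarding $Ku_\rho$ as a map into $Z$ at most doubles its entropy numbers. So with $k=\lceil d/3\rceil$, the estimates \eqref{eq:sud1}, \eqref{eq:sud2} and \eqref{eq:urho1} give
\[
s_d(w'Ku_\rho)\le Ce_k(w'|_Z)\,e_k(K)\,e_k(u_\rho)\le CL\,t^{1-\theta}\rho^{\theta-1}d^{-1-1/p}.
\]
On the other hand, \eqref{eq:urho2} gives $s_d(w''Ku_\rho)\le Ct^{-\theta}\rho^\theta(nd)^{-1/2}$. We add these bounds at the index $\lceil d/2\rceil$ and optimize in $t$, separately for each $d$. The parameter $\rho$ cancels, and by our choice of $\theta$,
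\[
s_d(wKu_\rho)\le C\big(Ld^{-1-1/p}\big)^\theta(nd)^{-\frac{1-\theta}2}=CL^\theta n^{-1/(p+2)}d^{-1}.
\]
Summing over $d\le n$ bounds $|\tr(wKu_\rho)|$, and hence $\alpha(Ku_\rho)$, by $CL^2n^{-1/(p+2)}$. It remains to sum over $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $E\subset\dom(A)$ be an invariant subspace for the given eigenvalues. As in \cite{Le}, among all $u:l_2^n\to E$ with $\alpha(u)\le1$ choose one which maximizes $|\det u|$, computed in a fixed basis of $E$. It is invertible and satisfies the assumptions of Lemma \ref{lem:lewis}. Write $(A+K)u=uT$, so that $\tr T=\sum_j\lambda_j$. For small $h>0$ and $R=(I-hT)^{-1}$ we have
\[
uR=(I-hA)^{-1}(u+hKuR).
\]
Consequently $|\det R|^{1/n}\le\alpha(uR)\le1+h\,\alpha(Ku)\|R\|$. Comparing the terms of first order in $h$, we get $\frac1n\Re\tr T\le\alpha(Ku)$, and the lemma completes the proof.
\end{proof}

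\section{Optimality of the exponents}\label{sec:opt}

\begin{thm}\label{thm:opt}
Let $0<p,q<\infty$ and consider the inequality $\Lambda_q(B)\le C_{p,q}\|K\|_p$ on finite-dimensional spaces.
\begin{itemize}
\item[(i)] If it holds for all $K$-dissipative operators $B$, then $q>2$ and $q\ge2p$.
\item[(ii)] If it holds for all $B=A+K$, where $A$ generates a contraction semigroup, then $q>2$ and
\begin{equation}\label{eq:lower}
q\ge(m+1)\min(2,p/m)\qquad\text{for all }m\in\mn.
\end{equation}
\end{itemize}
\end{thm}

With $m=\lceil p/2\rceil$, condition \eqref{eq:lower} reads $q\ge p+p/m$. This bound equals $2p$ for $p\le2$, it equals $p+2$ for even $p$, and it always exceeds $p+2-\frac4{p+2}$. These are the claims made in the introduction.

The theorem follows from the three examples below. Example \ref{ex:1} gives $q\ge2p$ in (i) for $p>1$, Example \ref{ex:2} gives $q>2$ in both parts, and Example \ref{ex:3} gives \eqref{eq:lower}.

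\begin{convention}
In this section $n\geq2$ is a power of $2$, and $a\lesssim b$ means $a\le C(\ln n)^Cb$ with $C$ independent of $n$. By $\mathcal P_n$ we denote the span of the functions $e^{ij\phi}$, $0\le j<n$, and $U_tf=f(\cdot+t)$.
\end{convention}

\begin{ex}\label{ex:1}
Let $r=2p>2$, and let $G$ be the subgroup of order $n$ of $\mr/2\pi\mathbb Z$. For $1\le2^k\le n$ there is a set $\Theta_k\subset G$ with $\#\Theta_k\le C2^k\ln n$ such that
\begin{equation}\label{eq:expand}
\#(S-\Theta_k)\ge n/2\qquad\text{whenever }S\subset G,\ \#S\ge2^{-k}n.
\end{equation}
Indeed, as in \cite{AR}, take $\lceil C2^k\ln n\rceil$ independent uniform points. By Hoeffding's inequality, with positive probability all non-trivial Fourier coefficients of their empirical measure $\mu$ have modulus at most $2^{-k/2}$. The function $\psi(t)=\mu(S-t)$ is supported on $S-\Theta_k$ and has sum $\#S$. By Plancherel's theorem, $\sum\psi^2\le(\#S)^2/n+2^{-k}\#S\le2(\#S)^2/n$. Now \eqref{eq:expand} follows from the Cauchy--Schwarz inequality.

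Let $d=\max_k2^{-k/r}1_{\Theta_k}$, and define $K:\mathcal P_n\to l_\infty(G)$ by $Kf=d\cdot f|_G$. Write $[f]$ for the $l_r$-norm of $f|_G$, and $(f_s^*)$ for the decreasing rearrangement of $|f|$ on $G$. For $s=2^{-k}n$ apply \eqref{eq:expand} to a set of $s$ points where $|f|$ is largest. This shows that $\|KU_tf\|\ge(s/n)^{1/r}f_s^*$ for at least half of all $t\in G$. Choosing the best $k$, we get
\[
\frac1n\sum_{t\in G}\|KU_tf\|\gtrsim n^{-1/r}[f].
\]
For every real $t$ we also have $[f]\lesssim[U_tf]$, because $f|_G$ is the convolution of $U_tf|_G$ with a sampled Dirichlet kernel of $l_1$-norm $O(\ln n)$. So there is $\eps\gtrsim n^{-1/r}$ such that
\[
\|f\|_X:=\frac1\eps\int_{-\infty}^0e^s\|KU_sf\|\,ds\ge[f],\qquad f\in\mathcal P_n.
\]
Let $X$ be $\mathcal P_n$ with this norm and let $B=\eps(1+\partial_\phi)$. Then
\[
\|e^{tB}f\|_X=\frac1\eps\int_{-\infty}^{\eps t}e^s\|KU_sf\|\,ds.
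\]
Hence the convex function $t\mapsto\|f+tBf\|_X$ has derivative $\|Kf\|$ at $t=0$, which shows that $B$ is $K$-dissipative.

All $n$ eigenvalues of $B$ have real part $\eps$, so $\Lambda_q(B)\gtrsim n^{1/q-1/(2p)}$. On the other hand, $d_j^*\lesssim j^{-1/r}$. By \cite{C81b}, the diagonal operator $(j^{-1/r})$ from $l_r$ to $l_\infty$ has entropy numbers $O(j^{-2/r})$. Thus $\|K\|_{p,\infty}\lesssim1$, and $\|K\|_p\lesssim1$ by \eqref{eq:rank}.
\end{ex}

The other two examples use the Rudin--Shapiro polynomials $R_n\in\mathcal P_n$, see \cite{Ru}. They have coefficients $\pm1$ and satisfy $\|R_n\|_\infty\le\sqrt{2n}$. We normalize the sign so that at least half of the coefficients are $+1$.

We also use first order perturbation theory \cite[Theorem II.2.3]{Ka} in the following form. Let $V$ be finite-dimensional, let $T$ be an operator on $\mathcal P_n\otimes V$, and let $P_j$ be the Fourier projection onto $e^{ij\phi}\otimes V$. As $\omega\to\infty$, the real parts of the eigenvalues of $\omega\partial_\phi+T$ converge, with multiplicities, to the real parts of the eigenvalues of the \emph{diagonal blocks} $P_jT|_{\ran P_j}$.

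\begin{ex}\label{ex:2}
Like \cite[Example 5.2]{DHHK}, this is a rank one perturbation of a shift. Let $\eps_k=2^{-k/2}$, and let $V$ be the span of the functions $e^{-\eps_kt}$ and $te^{-\eps_kt}$, $1\le k\le m$, on $[0,\infty)$. Equip $X=\mathcal P_{2^{m+1}}\otimes V$ with the supremum norm in $(\phi,t)$. Then $A=\omega\partial_\phi+\partial_t$ generates a contraction semigroup. Let $Kf=f(0,0)\psi$, where
\[
\psi(\phi,t)=4\sum_{k=1}^m\eps_ke^{i2^k\phi}R_{2^k}(\phi)\cdot\eps_kte^{-\eps_kt}.
\]
We have $\|\psi\|\le4\sqrt2\,\sup_t\sum_k\eps_kte^{-\eps_kt}\le C$. So by \eqref{eq:rank}, $\|K\|_p$ is bounded independently of $m$.

For each $k$, at least $2^{k-1}$ diagonal blocks of $\partial_t+K$ are equal to
\[
v\mapsto v'+4\eps_k^2te^{-\eps_kt}v(0).
\]
This operator has the eigenvalue $\eps_k$, with eigenvector $(1+2\eps_kt)e^{-\eps_kt}$. For large $\omega$ and $q\le2$ we therefore have $\Lambda_q(A+K)\ge\Lambda_2(A+K)\ge\sqrt m/2$.
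\end{ex}

\begin{ex}\label{ex:3}
Fix $m\in\mn$; the constants may now depend on $m$. Let $R=R_n/\sqrt{2n}$, and let $X_0$ and $X_1$ be the space $\mathcal P_n$ with the norms $\|f\|_{L_1}$ and $\|R*f\|_\infty$, respectively, using normalized measure on the circle. The identity $X_0\to X_1$ is a contraction. We claim that
\begin{equation}\label{eq:maurey}
e_j(X_0\to X_1)\lesssim j^{-1/2},\qquad j\le n.
\end{equation}
This follows by Maurey's empirical method, compare \cite{C85}. If $\|f\|_{L_1}\le1$, then $R*f$ is the mean of a random function $\zeta R(\cdot-\vartheta)$ with $|\zeta|\le1$. These functions are bounded by $1$ and $n$-Lipschitz. Rounding $\zeta$ and $\vartheta$ to grids of mesh $n^{-2}$ therefore causes an error $O(1/n)$. Let $s\le n$. By Hoeffding's inequality at $n^2$ equidistant points, some average of $s$ rounded functions is within $C\sqrt{\ln n/s}$ of $R*f$ in the supremum norm. There are at most $n^{Cs}$ such averages, which proves \eqref{eq:maurey}.

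Let $X_a=[X_0,X_1]_a$ be the complex interpolation spaces. The translations $U_t$ are isometries on each of them. For $0\le a<b\le1$, the reiteration theorem \cite[Theorem 4.6.1]{BL} and the one-sided interpolation inequalities for entropy numbers \cite[Section 1.3.2]{ET} give
\[
e_j(X_a\to X_b)\le2\,e_j(X_a\to X_1)^{\frac{b-a}{1-a}}\le4\,e_j(X_0\to X_1)^{b-a}.
\]
Let $X=X_0\oplus X_{1/m}\oplus\dots\oplus X_1$ with the maximum norm. On this space $A=\omega\partial_\phi$ generates a group of isometries. With $\delta=\min(1,n^{\frac1{2m}-\frac1p})$ and the Dirichlet kernel $D=\sum_{0\le j<n}e^{ij\phi}$, define
\[
K(f_0,\dots,f_m)=\big((R*f_m)(0)\,D,\ \delta f_0,\ \dots,\ \delta f_{m-1}\big).
\]
The first component has rank one and norm at most $\|D\|_{L_1}\lesssim1$. Each of the other components has entropy numbers $e_j\lesssim\delta j^{-1/(2m)}\le j^{-1/p}$ for $j\le n$. By \eqref{eq:rank} and multiplicativity they also satisfy $e_{n+j}\le4\cdot2^{-j/(2n)}e_n$. Hence $\|K\|_p\lesssim1$.

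The diagonal blocks of $K$ are weighted cyclic shifts on $\mc^{m+1}$. For at least $n/2$ of them the product of the weights is $\delta^m/\sqrt{2n}$, and each of these has the eigenvalue $(\delta^m/\sqrt{2n})^{1/(m+1)}$. Since $\delta^mn^{-1/2}=n^{-\max(1/2,\,m/p)}$, for large $\omega$ we obtain
\[
\Lambda_q(A+K)\gtrsim n^{\frac1q-\frac1\beta},\qquad\beta=(m+1)\min(2,p/m).
\]
This proves \eqref{eq:lower} and completes the proof of Theorem \ref{thm:opt}.
\end{ex}

\begin{rem}\label{rem:sum}
Whenever Theorem \ref{thm:opt} excludes a pair $(p,q)$, there is a single operator $B$ of the respective class with $K\in\mathcal S_p^{(e)}$ and $\Lambda_q(B)=\infty$. To see this, rescale the finite-dimensional examples so that $\|K_i\|_p$ decreases sufficiently fast while $\Lambda_q(B_i)\to\infty$, and form their $l_2$-sum. For $p>1$ we can do this in Example \ref{ex:3} with some $q>p+1$. In view of \eqref{eq:disk}, the resulting operators satisfy $K\in\mathcal S_p^{(e)}$ but $e^{A+K}-e^A\notin\mathcal S_{p,\infty}^{(e)}$.
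\end{rem}

\end{document}
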